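\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\heading}[1]{\bigskip\noindent\textbf{\Large #1}\par\nobreak\medskip}

\begin{document}
\title{On co-amenability by a single average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monod--Popa and Pestov showed that a co-amenable subgroup need not be co-amenable in an intermediate group. We derive the theorem of Monod and Popa, including its finite presentation clause, from one permutation action and one Ces\`aro average. The same average then gives an example for $\mathrm{II}_1$ factors.

\vskip2mm\noindent\textsc{R\'esum\'e.}
Monod--Popa et Pestov ont montr\'e qu'un sous-groupe comoyennable ne l'est pas toujours dans un groupe interm\'ediaire. Nous d\'eduisons le th\'eor\`eme de Monod et Popa, pr\'esentation finie comprise, d'une seule action et d'une seule moyenne de Ces\`aro. Cette moyenne fournit aussi un exemple pour les facteurs de type $\mathrm{II}_1$.
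\end{abstract}
\maketitle

\heading{Co-amenable stabilizers}

Following Eymard~\cite{Eymard}, one says that a subgroup $K$ of a (discrete) group $G$ is \emph{co-amenable} in $G$ when the following holds:

\smallskip
\textsl{If $G$ acts by affine homeomorphisms on a convex compact set in a Hausdorff locally convex space, and $K$ fixes a point, then $G$ fixes a point too.}
\smallskip

For trivial $K$, this is the amenability of $G$. There are equivalent definitions by invariant means and by representations, but our proof does not use them.

\medskip

In 1972, Eymard asked:

\smallskip
\textsl{Does a co-amenable subgroup $K<G$ remain co-amenable in every $H$ with $K<H<G$?}
\smallskip

Monod--Popa~\cite{MP} and Pestov~\cite{Pestov} independently answered no. Both proofs have two stages. A group $H\lhd G$ is written as an increasing union of conjugates of $K$, and a weak-* limit along this union produces an $H$-invariant mean or state. The amenability of $G/H\cong\Z$ is then used to obtain a $G$-invariant one.

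The first stage can be omitted: there is no need to fix all of $H$, only a subgroup that generates $G$ together with the shift. This leaves a single average, and one triple of groups serves for both parts of Theorem~1 of~\cite{MP}:

\begin{theorem}\label{thm}\

\noindent
(i)~There exist ICC groups $K\lhd H\lhd G$ such that $K$ is co-amenable in $G$ and fails to be so in $H$.

\smallskip\noindent
(ii)~Every group $Q$ is isomorphic to $H/K$ for some $K\lhd H\lhd G$ with $K$ co-amenable in $G$. One can take for $G$ the free product $Q*\Z$, which inherits from $Q$ each of the properties of being finitely generated, finitely presented, torsion-free or ICC. One can also take the restricted wreath product $Q\wr\Z$.
\end{theorem}

\noindent
Here ICC means that the group is non-trivial and all its non-trivial conjugacy classes are infinite.

\begin{remark}
In~\cite{MP}, the intermediate group in~(ii) is not required to be normal, and the list of inherited properties is left open-ended. The group used there is $Q\wr\Z$; since we allow it too, no such property is lost. Finite presentation does require another group, because $Q\wr\Z$ is not finitely presented when $Q\neq1$~\cite{Baumslag}.
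\end{remark}

\begin{remark}
The idea of shifting copies of $Q$ comes from~\cite{MP,Pestov}, and Pestov's ambient group is isomorphic to $\Z*\Z$. Making one free factor act trivially on most of the F\o lner sets of the other is a device found in Glasner--Monod~\cite[\S3]{GM}; compare also the Schreier graph constructions of Grigorchuk--Nekrashevych~\cite{GN}. The average below is the usual one from the Markov--Kakutani theorem. Our contribution is the shortcut obtained by combining these ideas.
\end{remark}

Let $Q$ be a group, let $\langle t\rangle\cong\Z$, and let $G$ be $Q*\langle t\rangle$ or $Q\wr\langle t\rangle$. In both cases $G$ is generated by $Q$ and $t$, and it acts on $Q\times\Z$ by
$$t(a,n)=(a,n+1),\qquad
q(a,n)=\begin{cases}(qa,n)&\text{if } n=0,\\ (a,n)&\text{if } n\neq0\end{cases}\qquad(q\in Q).$$
(For the free product there is no relation to check; for the wreath product this is the standard imprimitive action.) Define
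$$H=\text{the stabilizer of the row } Q\times\{0\},\qquad
K=\text{the stabilizer of the point }(e,0).$$

The group $G$ permutes the rows $Q\times\{n\}$ by shifts, so $H$ is the kernel of a homomorphism $G\to\Z$. The generators, and hence all elements of $G$, carry each row to a row by a left multiplication in the first coordinate. Thus $H$ acts on $Q\times\{0\}$ through a homomorphism $H\to Q$, which is the identity on $Q<H$ and has kernel $K$. Therefore
$$K\lhd H\lhd G\qquad\text{and}\qquad H/K\cong Q.$$
Moreover, $Q$ fixes $t^n(e,0)=(e,n)$ for $n\geq1$, which means that
\begin{equation}\label{eq}
t^{-n}Qt^n\subset K\qquad(n\geq1).
\end{equation}

\begin{proposition}\label{prop}
The stabilizer $K$ is a co-amenable subgroup of $G$.
\end{proposition}

\begin{proof}
Let $G$ act by affine homeomorphisms on a convex compact set $C$, and let $x\in C$ be fixed by $K$. By~\eqref{eq}, $Q$ fixes $t^nx$ for all $n\geq 1$, and hence it fixes
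$$x_N=\frac1N\,(tx+t^2x+\cdots+t^Nx)\ \in C.$$
Since $C$ is bounded, $tx_N-x_N=(t^{N+1}x-tx)/N$ tends to $0$. Any cluster point of $(x_N)$ is thus fixed by $Q$ and by $t$, which generate $G$.
\end{proof}

It remains to read off the properties of the groups. We use the classical facts that normal forms in a free product are unique, that its elements of finite order are conjugate into the factors, and that subgroups of free groups are free~\cite[Chapters~I and~IV]{LS}.

\smallskip

\emph{For Theorem~\ref{thm}(ii)}, a presentation of $Q*\langle t\rangle$ is obtained from one of $Q$ by adding one generator, and no torsion appears if $Q$ has none. The free product is ICC whenever $Q\neq1$. Indeed, if $g\notin\langle t\rangle$, the conjugates $t^ngt^{-n}$ have distinct normal forms; and $t^m\neq e$ is conjugate to $qt^mq^{-1}\notin\langle t\rangle$, where $q\in Q\setminus\{e\}$.

\smallskip

\emph{For Theorem~\ref{thm}(i)}, take $Q=F_2$, the free group of rank two, and $G=Q*\langle t\rangle=F_3$. The groups $K,H,G$ are free, and they are non-abelian since they contain $t^{-1}Qt$. Each is therefore the free product of a non-trivial group with $\Z$, hence ICC. Being non-amenable, $Q$ acts on some non-empty convex compact set without a fixed point. (For instance, let its generators act on the probability measures on the real projective line by $z\mapsto z+1$ and $z\mapsto-1/z$. The first fixes only $\delta_\infty$, which the second moves.) If $H$ acts on this set through $H/K\cong Q$, then $K$ fixes every point and $H$ fixes none. So $K$ is not co-amenable in $H$, and the theorem is proved.\qed

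\heading{Co-amenable subfactors}

The same average gives the example for factors directly. This section is not needed for Theorem~\ref{thm}.

For a group $\Gamma$, let $\rho$ be the right regular representation on $\ell^2(\Gamma)$, so that the group von Neumann algebra is $L(\Gamma)=\rho(\Gamma)'$. Given $\Lambda<\Gamma$, the basic construction for $L(\Lambda)\subset L(\Gamma)$ is the commutant $\rho(\Lambda)'$. In this setting, Popa's definition (see~\cite{MP}) calls $L(\Lambda)$ \emph{co-amenable} in $L(\Gamma)$ if there is a norm one projection from $\rho(\Lambda)'$ onto $L(\Gamma)$.

\begin{proposition}
Let $K\lhd H\lhd G=F_3$ be the triple constructed above for $Q=F_2$. Then the $\mathrm{II}_1$ factor $L(K)$ is co-amenable in $L(G)$ and is not co-amenable in $L(H)$.
\end{proposition}

\noindent
Monod and Popa obtain such factors from a general correspondence between the two notions of co-amenability. The first half of the proof below replaces it by averaging in the manner of Schwartz~\cite{Schwartz}; the second half is their argument.

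\begin{proof}
The algebras are $\mathrm{II}_1$ factors because the groups are ICC. Fix a free ultrafilter $\omega$ on the positive integers. For an operator $T\in\rho(K)'$ on $\ell^2(G)$, put
$$\Psi(T)=\lim_{N\to\omega}\frac1N\sum_{n=1}^N\rho(t^n)\,T\,\rho(t^{-n})$$
in the weak operator topology. By~\eqref{eq}, each summand commutes with $\rho(Q)$. Conjugation by $\rho(t)$ changes the $N$th average by at most $2\|T\|/N$ in norm. Hence $\Psi(T)\in\rho(G)'=L(G)$. The map $\Psi$ is linear, contractive and the identity on $L(G)$, as required.

On $\ell^2(H)$, the commutant $\rho(K)'$ contains $\ell^\infty(H/K)$ as multiplication operators, and conjugation by the left regular representation acts on them by translation. A norm one projection $\rho(K)'\to L(H)$ would be positive and $L(H)$-bimodular by Tomiyama's theorem~\cite{Tomiyama}. Composing it with the trace would give an invariant mean on $H/K\cong F_2$, which is impossible.
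\end{proof}

\end{document}
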